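\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qbar}{\overline{\qq}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

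\begin{document}

\title[Faltings height and generalized theta divisors]{Faltings height and N\'eron--Tate height of a generalized theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polarization of degree $d^2$ on an abelian variety $A$ over $\qbar$ gives rise to a theta divisor on $A^d$. We prove an exact formula linking its N\'eron--Tate height to the stable Faltings height of $A$. The case $d=1$ is due to de Jong and Shokrieh. The non-archimedean terms are the mean costs of a random matching problem on the skeleta of $A$. In dimension at least two we show that, along the multiples of a polarization, the local terms can be replaced by a universal constant, with an error that is uniformly small compared with the Faltings height. The Faltings height is therefore a renormalized limit of N\'eron--Tate heights.
\end{abstract}

\maketitle

\section{Introduction}

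Let $A$ be an abelian variety of dimension $g\ge1$ over $\qbar$, let $L$ be a symmetric ample line bundle on $A$, and put $d=h^0(A,L)$. Choose a number field $k$ over which $(A,L)$ is defined and $A$ is semistable. We write $\h_F(A)$ for the stable Faltings height, taken with respect to the metric $\|\alpha\|^2=2^{-g}|\int\alpha\wedge\overline\alpha|$, and we put $\kappa_0=\log(\pi\sqrt2)$.

Suppose first that $d=1$, so that $L=\mathcal O_A(\varTheta)$ for a unique effective divisor $\varTheta$. De Jong and Shokrieh \cite[Theorem~A]{djs} proved that
\begin{equation}\label{eq:djs}
\h_F(A)=2g\,\h'_L(\varTheta)-\kappa_0\,g+\frac{2}{[k:\qq]}\sum_{v\in M(k)}\ell_v\,I(A_v,L_v)\,.
\end{equation}
Here $\h'_L$ is the N\'eron--Tate height of cycles, $M(k)$ consists of the finite places and the complex embeddings of $k$, and the weight $\ell_v$ is $\log Nv$ at a finite place and $1$ at an embedding. The local terms are non-negative, and at a finite place they equal half the tropical moment of the skeleton \cite[Theorem~B]{djs}. Earlier cases of \eqref{eq:djs} are due to Hindry \cite{hi} and Autissier \cite{aut} for good reduction, and to de Jong \cite{dj} for Jacobians.

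In the principally polarized setting, related formulas over the moduli space were found by Botero, Burgos Gil, Holmes and de Jong \cite{bbhj}. For other polarizations there are inequalities. By the gap principle of Gao, Ge and K\"uhne \cite{ggk}, a proper subvariety that generates $A$ and has finite stabilizer has height at least $c\max\{1,\h_F(A)\}$, where $c>0$ depends on $g$ and the degree. Lin, Lu and Yap \cite{lly} prove a version in all characteristics, and their treatment of divisors is modelled on \eqref{eq:djs}.

We improve \eqref{eq:djs} in two ways. We extend it, as an identity, to polarizations of every degree. We then use this freedom to remove the local terms.

\subsection{Main result}
Choose a basis $s_1,\dots,s_d$ of $H^0(A,L)$. The determinant
\[
\vartheta(x_1,\dots,x_d)=\det\big(s_i(x_j)\big)
\]
is a non-zero section of $L^{\boxtimes d}$ on $A^d$, well defined up to a scalar. We call $\varTheta_L=\divisor\vartheta$ the \emph{generalized theta divisor} of $L$. Its support consists of the $d$-tuples of points that lie on a common member of $|L|$. Let $\h'(\varTheta_L)$ be its N\'eron--Tate height with respect to $L^{\boxtimes d}$.

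For $v\in M(k)$ give $L^{\boxtimes d}$ a canonical metric $\|\cdot\|_v$. Let $\mu_v$ be the Haar probability measure on $(A^d_v)^\an$ if $v$ is archimedean, and on the canonical skeleton of $(A_v^d)^\an$ otherwise. Put
\begin{equation}\label{eq:defI}
I(A_v,L_v)=\frac1d\left(\log\|\vartheta\|_{v,*}-\int\log\|\vartheta\|_v\dd\mu_v\right)\ \ge\ 0\,,
\end{equation}
where $\|\cdot\|_{v,*}$ is the $L^2(\mu_v)$-norm in the archimedean case and the supremum norm in the non-archimedean case. For $d=1$ these are the terms in \eqref{eq:djs}. Two symmetric line bundles that define the same polarization differ by a torsion translation, so $\h'(\varTheta_L)$ and $I(A_v,L_v)$ depend only on the polarization.

\begin{mainthm}\label{thm:A}
For every symmetric ample line bundle $L$ on $A$, with $d=h^0(A,L)$, we have
\[
\h_F(A)=2g\,\h'(\varTheta_L)-\kappa_0\,g+\frac{\log d}{2}-\frac{\log d!}{d}+\frac{2}{[k:\qq]}\sum_{v\in M(k)}\ell_v\,I(A_v,L_v)\,.
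\]
\end{mainthm}

\subsection{Matching moments}
Let $v$ be a finite place. The polarization makes the canonical skeleton $\varSigma_v$ of $A_v^\an$ a flat Riemannian torus. The kernel of the tropicalized polarization is a finite subgroup $K_v\subset\varSigma_v$ whose order divides $d$; see Section~\ref{sec:theta}. List its elements as $p_1,\dots,p_d$, each repeated $d/\#K_v$ times. The \emph{matching moment} of $(A,L)$ at $v$ is
\[
\int_{\varSigma_v^d}\ \min_{\sigma\in\mathfrak S_d}\ \frac1d\sum_{j=1}^d\dist(\nu_j,p_{\sigma(j)})^2\dd\mu_v(\nu_1,\dots,\nu_d)\,.
\]
This is the mean cost of matching $d$ independent uniform points optimally with $p_1,\dots,p_d$. For $d=1$ it is the tropical moment.

\begin{mainthm}\label{thm:B}
Let $v$ be a finite place of $k$.
\begin{itemize}
\item[(a)] The matching moment of $(A,L)$ at $v$ equals $2I(A_v,L_v)$.
\item[(b)] The number $I(A_v,L_v)$ is rational, and it is zero precisely when $A$ has good reduction at $v$.
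\item[(c)] If $g\ge2$, then for all $n\ge2$ we have
\[
I(A_v,L_v^{\otimes n})\le C_g\,d^2\,\frac{\log n}{n}\,I(A_v,L_v)\,,
\]
where $C_g$ depends only on $g$.
\end{itemize}
\end{mainthm}

\subsection{A formula without local terms}
Part (c) says that the finite places disappear for high powers of $L$. We show that the archimedean terms converge as well, to a limit that does not depend on $A$.

To describe the limit, let $P$ be a partition of the set $\zz/m\zz$. Form the directed graph whose vertices are the blocks of $P$, with an arc from the block of $i$ to the block of $i+1$ for each $i$. Let $\tau(P)$ be the number of its spanning trees that are directed towards a fixed root. There is a unique probability measure $\beta_g$ on $[0,\infty)$ such that
\begin{equation}\label{eq:moments}
\int t^m\dd\beta_g(t)=\sum_P\tau(P)^{-g}\qquad(m\ge1)\,;
\end{equation}
see Lemma~\ref{lem:moments}. The first moments are $1,2,5,14+2^{-g}$. Put
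\[
c_g=-\int\log t\dd\beta_g(t)\,.
\]

\begin{mainthm}\label{thm:C}
Let $g\ge2$. Then $c_g$ is finite, and for every $(A,L)$ of dimension $g$ we have
\[
\h_F(A)=\lim_{n\to\infty}\Big(2g\,\h'(\varTheta_{L^{\otimes n}})-\frac12\log h^0(A,L^{\otimes n})\Big)-\kappa_0\,g+c_g\,.
\]
More precisely, for every $\delta>0$ and $d\ge1$ there is an integer $n_0=n_0(g,d,\delta)$ such that
\[
\Big|\,2g\,\h'(\varTheta_{L^{\otimes n}})-\frac12\log(dn^g)-\kappa_0\,g+c_g-\h_F(A)\Big|\le\delta\max\{1,\h_F(A)\}
\]
for all $n\ge n_0$ and all $(A,L)$ over $\qbar$ with $\dim A=g$ and $h^0(A,L)=d$.
\end{mainthm}

Thus, for one fixed large $n$, the functions $2g\,\h'(\varTheta_{L^{\otimes n}})$ and $\h_F(A)$ bound each other on the whole moduli space, up to an additive constant and with multiplicative constants as close to $1$ as we wish. In contrast, the height $\h'_L(\varTheta)$ in \eqref{eq:djs} vanishes on all products of elliptic curves. Our proof does not give an explicit value of $n_0$.

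\subsection{Elliptic curves}
Neither the hypothesis $g\ge2$ nor the factor $\max\{1,\h_F(A)\}$ can be dropped from Theorem~\ref{thm:C}.

If $g=1$, then $\varTheta_L$ is supported on the diagonals $x_i=x_j$ and on the locus where $x_1+\dots+x_d$ equals a certain $2$-torsion point. Hence $\h'(\varTheta_L)=0$ for every $L$, and the limit in Theorem~\ref{thm:C} is $-\infty$.

Next let $A=E^g$ with the product principal polarization, where $j(E)=1/m$ for a positive integer $m$. Then $\h_F(A)=\frac g{12}\log m+O(1)$. By Theorem~\ref{thm:B}, the finite places contribute $\gamma\log m$ to Theorem~\ref{thm:A} for $L^{\otimes n}$, where $\gamma>0$ depends only on $g$ and $n$. So for fixed $n$ the error in Theorem~\ref{thm:C} does grow linearly with $\h_F(A)$.

\subsection{The function field case}
Let $F$ be the function field of a smooth projective curve over an algebraically closed field. Let $(A,L)$ be defined over $F$, with $A$ semistable, and let $\h(A)$ be the degree of its Hodge bundle. If $d$ is invertible in $F$, then
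\begin{equation}\label{eq:ff}
\h(A)=2g\,\h'(\varTheta_L)+2\sum_vI(A_v,L_v)\,.
\end{equation}
Theorem~\ref{thm:B} holds in this setting too. For $g\ge2$, and $n\ge2$ invertible in $F$, we obtain
\[
0\le\h(A)-2g\,\h'(\varTheta_{L^{\otimes n}})\le C_g\,d^2\,\frac{\log n}{n}\,\h(A)\,.
\]

\subsection{Structure of the paper}
In Sections~\ref{sec:theta} and~\ref{sec:B} we compute the norm of $\vartheta$ on the skeleton and deduce Theorem~\ref{thm:B}. Section~\ref{sec:A} proves Theorem~\ref{thm:A} and \eqref{eq:ff}. That step follows the strategy of \cite{djs} and rests on Bost's form \cite{bost} of the key formula of Moret-Bailly. Determinants such as $\vartheta$ are central in Berman's work on point processes \cite{berman}, and Hultgren \cite{hultgren} has related determinants of complex theta functions to optimal transport on real tori.

The rest of the paper proves Theorem~\ref{thm:C}. Section~\ref{sec:complex} writes the archimedean term as the expected log-determinant of a random Gram matrix and finds the limiting spectrum. For $g=1$ this spectrum is the density of states studied by Br\'ezin, Gross and Itzykson \cite{bgi}. The main difficulty is to control the very small eigenvalues. Section~\ref{sec:random} does this for $g\ge3$. The case $g=2$ is critical for that argument and is settled in Section~\ref{sec:surfaces}. Section~\ref{sec:C} concludes.

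\subsection*{Notation and terminology}
Line bundles on abelian varieties are rigidified and carry their canonical metrics. Discrete absolute values are normalized so that a uniformizer has absolute value $\mathrm e^{-1}$, and $Nv$ is the order of the residue field at $v$. The N\'eron--Tate height of a cycle $Z$ is its adelic self-intersection number divided by $[k:\qq](\dim Z+1)\deg Z$, as in \cite[\S14]{djs}. We write $\Prob$ and $\E$ for probability and expectation, and $\E[Z;\varOmega]$ for $\E[Z\,1_\varOmega]$.

\section{Non-archimedean theta functions}\label{sec:theta}

Let $F$ be a complete discretely valued field, let $A$ be a semistable abelian variety over $F$, and let $L$ be symmetric and ample with $h^0(A,L)=d$. We freely pass to finite extensions of $F$, keeping the absolute value.

\subsection{Fourier expansions}
We use Raynaud's uniformization in the notation of \cite[\S\S6--8]{djs}. Thus $A^\an=E^\an/Y$, where $E$ is an extension of an abelian variety $B$ with good reduction by a torus with character group $X$. The group $Y$ is a lattice in $X_\rr^*=\operatorname{Hom}(X,\rr)$, and the canonical skeleton is $\varSigma=X_\rr^*/Y$.

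The bundle $L$ is described by a triple $(M,\varPhi,c)$, where $M$ is ample on $B$ and $\varPhi\colon Y\to X$ is injective with finite cokernel. The rule $[u',\nu]=\langle\varPhi(u'),\nu\rangle$ for $u'\in Y$ defines an inner product on $X_\rr^*$ that is integral on $Y$. Write $|\cdot|$ for its norm. The tropicalization of $c$ extends to a function
\[
c_\trop(\nu)=\tfrac12|\nu|^2+[\omega,\nu]\,,\qquad\text{with }\omega\in Y_\qq\,.
\]
For $u\in X$ define $u^\sharp\in Y_\qq$ by $[u^\sharp,\nu]=\langle u,\nu\rangle$. The finite group mentioned in the introduction is
\[
K=X^\sharp/Y\cong X/\varPhi(Y)\,.
\]

A section $s$ of $L$ has a Fourier expansion $\sum_{u\in X}a_u\otimes e_u$ on $E^\an$. Here $a_u$ is a section of a twist $M_u$ of $M$ by an algebraically trivial bundle. Let $\|a_u\|$ be its norm at the Gauss point of $B^\an$. We use the following known facts; see \cite[\S\S5--6]{bl}, \cite[\S\S3--4]{frss} and \cite[\S\S2--3]{djs2}, and \cite[\S10.1]{djs} for the last one.
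\begin{itemize}
\item[(i)] If $\mathcal U$ is a set of representatives of $X/\varPhi(Y)$, then $s\mapsto(a_u)_{u\in\mathcal U}$ is an isomorphism from $H^0(A,L)$ onto $\bigoplus_{u\in\mathcal U}H^0(B,M_u)$. In particular $d=\#K\cdot h^0(B,M)$.
\item[(ii)] For $u'\in Y$ the functional equation gives
\[
-\log\|a_{u+\varPhi(u')}\|=-\log\|a_u\|+\langle u,u'\rangle+c_\trop(u')\,.
\]
\item[(iii)] At the point of $\varSigma$ represented by $\nu\in X_\rr^*$ one has
\[
-\log\|s(\nu)\|=c_\trop(\nu)+\min_{u\in X}\big(-\log\|a_u\|+\langle u,\nu\rangle\big)\,.
\]
\item[(iv)] The supremum of $\|s\|$ over $A^\an$ is attained on $\varSigma$.
\end{itemize}

\begin{prop}\label{prop:basis}
Over a finite extension of $F$ there are a basis $s_1,\dots,s_d$ of $H^0(A,L)$ and torsion points $p_1,\dots,p_d\in\varSigma$ with the following properties. The $p_i$ run through a coset of $K$, taking each value $d/\#K$ times. For every $m\ge1$ and all scalars $b_{\mathbf i}$, indexed by $\mathbf i\in\{1,\dots,d\}^m$, we have
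\begin{equation}\label{eq:orth}
\Big\|\sum_{\mathbf i}b_{\mathbf i}\,s_{i_1}\boxtimes\dots\boxtimes s_{i_m}\Big\|(\nu_1,\dots,\nu_m)=\max_{\mathbf i}|b_{\mathbf i}|\exp\Big(-\frac12\sum_{j}\dist(\nu_j,p_{i_j})^2\Big)
\end{equation}
on the skeleton $\varSigma^m$ of $(A^m)^\an$.
\end{prop}

\begin{proof}
Put $\gamma_u(s)=-\log\|a_u\|-\frac12|\omega+u^\sharp|^2$. By (ii) this depends only on $u$ modulo $\varPhi(Y)$. Completing the square in (iii) gives
\begin{equation}\label{eq:square}
-\log\|s(\nu)\|=\min_{u\in\mathcal U}\Big(\gamma_u(s)+\frac12\dist(\nu,-\omega-u^\sharp)^2\Big)\,.
\end{equation}
For each $u\in\mathcal U$ choose a basis of the module of sections of $M_u$ over the abelian scheme that extends $B$. Its reduction is linearly independent, so it is orthonormal for the Gauss norm. Transport these bases to $H^0(A,L)$ by (i). Rescale each resulting section so that its $\gamma_u$ is zero, which is possible over a finite extension because $|\omega+u^\sharp|^2\in\qq$. Attach to it the point $-\omega-u^\sharp$. Then \eqref{eq:square} is \eqref{eq:orth} for $m=1$.

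The uniformization data of $(A^m,L^{\boxtimes m})$ are the products of those of $(A,L)$. Tensor products of the chosen bases remain orthonormal on $B^m$, by the K\"unneth formula on the special fiber. Hence \eqref{eq:square} for $A^m$ gives the general case.
\end{proof}

By (iv) and the case $m=1$, the basis $s_1,\dots,s_d$ is orthonormal for the supremum norm, and
\begin{equation}\label{eq:supmax}
\|s\|_{\sup}=\max_i\|s(p_i)\|\qquad\text{for all }s\in H^0(A,L)\,.
\end{equation}
For this basis the case $m=d$ gives
\begin{equation}\label{eq:tropdet}
-\log\|\vartheta(\nu_1,\dots,\nu_d)\|=\frac12\min_{\sigma\in\mathfrak S_d}\sum_j\dist(\nu_j,p_{\sigma(j)})^2\,,\qquad\|\vartheta\|_{\sup}=1\,.
\end{equation}
Two orthonormal bases differ by a matrix whose determinant is a unit. So $\|\vartheta\|_{\sup}=1$ for every orthonormal basis.

\subsection{Semistable models}

\begin{cor}\label{cor:model}
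There is an integer $N\ge1$, which can be taken to be $1$ if $A$ has good reduction, with the following property. Let $\mathcal A$ be a semistable model of $A$ over the integers of a finite extension of $F$, and let $\mathcal L$ be a cubical extension of $L$ to $\mathcal A$. Assume that all points of $A[N]$ extend to sections of $\mathcal A$. Then every basis of $H^0(\mathcal A,\mathcal L)$ gives $\|\vartheta\|_{\sup}=1$.
\end{cor}

\begin{proof}
Choose $N$ with $Np_i=0$ for all $i$. By flat base change we may assume that the basis of Proposition~\ref{prop:basis} is rational. Each component $\xi$ of the special fiber of $\mathcal A$ has a Shilov point $x_\xi\in\varSigma$, and $\operatorname{ord}_\xi(s)=-\log\|s(x_\xi)\|$ by \cite[\S10.1]{djs}. Since $\mathcal A$ is normal, $H^0(\mathcal A,\mathcal L)$ consists of the $s$ with $\|s(x_\xi)\|\le1$ for all $\xi$.

The retraction onto $\varSigma$ maps $A[N]$ onto $\varSigma[N]$, and it sends a point that specializes to $\xi$ to $x_\xi$ \cite[\S7.1]{djs}. So each $p_i$ is one of the $x_\xi$. By \eqref{eq:supmax}, the module $H^0(\mathcal A,\mathcal L)$ is the unit ball of the supremum norm, and thus has $s_1,\dots,s_d$ as a basis.
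\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We keep the notation of Section~\ref{sec:theta} and let $\mu$ be the Haar probability measure on $\varSigma$.

Part (a) follows from \eqref{eq:tropdet}, since translating all the $p_i$ by the same element does not change the integral.

In a basis of $Y^d$, the right-hand side of the first formula in \eqref{eq:tropdet} is, on the unit cube, a minimum of finitely many rational quadratic polynomials with the same quadratic part. The regions where each of them is minimal are rational polytopes, so the integral is rational. It is positive unless $\varSigma$ is a point, that is, unless $A$ has good reduction. This proves (b).

For (c), let $\varDelta$ be the diameter of $\varSigma$. Multiplication by $d$ kills $K$ and preserves $\mu$. The triangle inequality gives $\int\dist(\nu,0)\dd\mu\ge\varDelta/2$. Therefore
\begin{equation}\label{eq:diam}
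2I(A,L)\ge\int\dist(\nu,K)^2\dd\mu\ge\frac1{d^2}\int\dist(d\nu,0)^2\dd\mu\ge\frac{\varDelta^2}{4d^2}\,.
\end{equation}

Replacing $L$ by $L^{\otimes n}$ multiplies the inner product by $n$, replaces $d$ by $D=dn^g$, and replaces $K$ by a group $K_n$ that contains $\varSigma[n]$. Let $\widehat\mu_D$ be the empirical measure of $D$ independent uniform points, and let $\mu_{K_n}$ be the uniform measure on $K_n$. Write $W_2$ for the quadratic Wasserstein distance in the metric given by $L$. By (a) and Birkhoff's theorem on doubly stochastic matrices,
\[
2I(A,L^{\otimes n})=n\,\E\,W_2(\widehat\mu_D,\mu_{K_n})^2\le2n\,\E\,W_2(\widehat\mu_D,\mu)^2+2n\,W_2(\mu,\mu_{K_n})^2\,.
\]
Moving each point of $\varSigma$ to a nearest point of $K_n$ shows that $W_2(\mu,\mu_{K_n})\le\varDelta/n$.

For the uniform measure on $[0,1]^g$ with $g\ge2$, the expected squared distance to the empirical measure of $D\ge2$ points is $O_g(D^{-2/g}\log D)$. See \cite{akt,ast} for $g=2$, and \cite{gt} for $g\ge3$, where the logarithm is not needed. The lattice $Y$ has rank at most $g$ and a basis of vectors of length $O_g(\varDelta)$. So $\varSigma$ is the image of $[0,1]^g$ under a measure-preserving map with Lipschitz constant $O_g(\varDelta)$. It follows that
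\[
I(A,L^{\otimes n})=O_g\Big(\varDelta^2\,\frac{\log n}{n}\Big)\,,
\]
and \eqref{eq:diam} gives (c). \qed

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\subsection{Two global identities}
The first identity is \cite[\S14.7]{djs}. Let $s$ be a non-zero section of any symmetric ample line bundle on an abelian variety of dimension $g'$ over $k$. Then
\begin{equation}\label{eq:mahler}
g'\,[k:\qq]\,\h'(\divisor s)=\sum_{v\in M(k)}\ell_v\int\log\|s\|_v\dd\mu_v\,.
\end{equation}

The second is \cite[Theorem~4.10]{bost}. Given a finite subset of $A(\qbar)$, after enlarging $k$ there is a Moret-Bailly model $(\mathcal A,\mathcal L)$ of $(A,L)$ over $\mathcal O_k$ in which the given points extend to sections. In particular $\mathcal A$ is semistable and $\mathcal L$ is cubical. Let $\overline{\mathcal E}$ be $H^0(\mathcal A,\mathcal L)$ with its $L^2$-metrics. Then
\begin{equation}\label{eq:key}
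\frac{\widehat{\deg}\,\overline{\mathcal E}}{d\,[k:\qq]}=-\frac12\big(\h_F(A)+\kappa_0\,g\big)+\frac14\log d\,.
\end{equation}
Here we have used that the Faltings height in \cite{bost} equals $\h_F(A)+\frac g2\log\pi$.

\subsection{Number fields}
Both sides of Theorem~\ref{thm:A} are unchanged by a finite extension of $k$. Choose an integer $N$ that satisfies Corollary~\ref{cor:model} at all finite places, and a Moret-Bailly model in which the points of $A[N]$ extend to sections. Let $s_1,\dots,s_d$ be a $k$-basis of $H^0(A,L)$ and put $e=s_1\wedge\dots\wedge s_d$.

A change of basis multiplies $e$ and $\vartheta$ by the same scalar. At a finite place, Corollary~\ref{cor:model} therefore shows that the norm of $e$ defined by $\det\mathcal E$ is $\|\vartheta\|_{v,\sup}$. At an embedding, an orthonormal basis gives $\|\vartheta\|_{v,L^2}^2=d!$, so in general $\|e\|_v=\|\vartheta\|_{v,L^2}/\sqrt{d!}$. Using \eqref{eq:defI}, and \eqref{eq:mahler} on $A^d$, we find
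\begin{align*}
-\frac{\widehat{\deg}\,\overline{\mathcal E}}{d\,[k:\qq]}
&=\frac1{d\,[k:\qq]}\sum_v\ell_v\log\|\vartheta\|_{v,*}-\frac{\log d!}{2d}\\
&=g\,\h'(\varTheta_L)+\frac1{[k:\qq]}\sum_v\ell_v\,I(A_v,L_v)-\frac{\log d!}{2d}\,.
\end{align*}
Comparison with \eqref{eq:key} proves Theorem~\ref{thm:A}. \qed

\subsection{Function fields}
We deduce \eqref{eq:ff} from its case $d=1$, which is \cite[(1.12)]{djs}. After a finite extension and a torsion translation, we have $L=\phi^*L_0$, where $\phi\colon A\to A_0$ is an isogeny of degree $d$ and $L_0$ is symmetric and principal. Since $d$ is invertible, $\h(A)=\h(A_0)$.

Let $s_0$ be a non-zero section of $L_0$. Choose elements of finite order in the theta group of $L$ that lie over representatives of the cosets of $\ker\phi$ in the kernel of the polarization. They send $\phi^*s_0$ to eigenvectors $s_1,\dots,s_d$ for the $d$ distinct characters of $\ker\phi$. Elements of finite order act isometrically at each place $v$, and $|d|_v=1$. So the $s_i$ are orthogonal for the supremum norm, and each has norm $\|s_0\|_{v,\sup}$. By Section~\ref{sec:theta} we get $\|\vartheta\|_{v,\sup}=\|s_0\|_{v,\sup}^d$. The function field form of \eqref{eq:mahler}, applied on $A^d$ and on $A_0$, now gives
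\[
g\,\h'(\varTheta_L)+\sum_vI(A_v,L_v)=\frac1d\sum_v\log\|\vartheta\|_{v,\sup}=\sum_v\log\|s_0\|_{v,\sup}=\frac12\h(A_0)\,.
\]
This is \eqref{eq:ff}.

\section{Complex abelian varieties}\label{sec:complex}

From now on $g\ge2$ and $d\ge1$ are fixed, and $C,c$ denote positive constants that depend only on $g$ and $d$. Let $A=V/\varLambda$ be a complex abelian variety of dimension $g$, with Haar probability measure $\mu$. Let $L$ be ample with $h^0(A,L)=d$ and hermitian form $H$. Put
\[
y=y(A,L)=\max\Big\{1,\ \max_{0\ne\lambda\in\varLambda}H(\lambda,\lambda)^{-1}\Big\}\,.
\]

\subsection{Gram matrices}
Let $n\ge1$ and $D=dn^g$. Let $s_1,\dots,s_D$ be a basis of $H^0(A,L^{\otimes n})$ that is orthonormal in $L^2(\mu)$. In unitary frames put
\[
\KK(z,w)=\frac1D\sum_is_i(z)\overline{s_i(w)}\,,\qquad G(x_1,\dots,x_j)=\big(\KK(x_a,x_b)\big)_{a,b\le j}\,.
\]
Let $G=G(x_1,\dots,x_D)$ for independent uniform points $x_i\in A$, and put
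\[
J(A,L^{\otimes n})=-\frac1D\,\E\log\det G\,.
\]
Since $\|\vartheta\|^2=D^D\det G$ and $\|\vartheta\|^2_{L^2}=D!$, we have
\begin{equation}\label{eq:IJ}
2I(A,L^{\otimes n})=J(A,L^{\otimes n})+\frac{\log D!}{D}-\log D\,.
\end{equation}
The archimedean part of Theorem~\ref{thm:C} is the following statement, which we prove in Section~\ref{sec:C}.

\begin{thm}\label{thm:arch}
The constant $c_g$ is finite, and
\[
\lim_{n\to\infty}\ \sup_{(A,L)}\ \frac{|J(A,L^{\otimes n})-c_g|}{y(A,L)}=0\,.
\]
\end{thm}

Take coordinates on $V$ that are orthonormal for $nH$. Then $\varLambda$ has covolume $D$. Sections of $L^{\otimes n}$ become functions $\theta(z)\mathrm e^{-\pi|z|^2/2}$, with $\theta$ entire, that transform under $\varLambda$ by factors of modulus one. The reproducing kernel of the Fock space is
\[
\KK_0(z,w)=\exp\Big(\pi z\cdot\overline w-\frac\pi2|z|^2-\frac\pi2|w|^2\Big)\,,\qquad|\KK_0(z,w)|=\mathrm e^{-\pi|z-w|^2/2}\,.
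\]
Folding the reproducing formula over $\varLambda$ gives the classical expansion
\begin{equation}\label{eq:poincare}
\KK(z,w)=\sum_{\lambda\in\varLambda}\chi_\lambda(w)\,\KK_0(z,w+\lambda)\,,\qquad|\chi_\lambda|=1\,,\quad\chi_0=1\,.
\end{equation}
Put $b=\max_z\KK(z,z)$. The mean of $\KK(z,z)$ is $1$, and distinct periods are at distance at least $y^{-1/2}$. So \eqref{eq:poincare} gives
\begin{equation}\label{eq:b}
1\le b\le Cy^g\,.
\end{equation}

\subsection{The limiting spectrum}

\begin{lem}\label{lem:moments}
There is a unique probability measure $\beta_g$ on $[0,\infty)$ with the moments \eqref{eq:moments}. Along any sequence of triples $(A,L,n)$ with $y$ bounded and $n\to\infty$, and for any $\eta>0$, we have
\[
\frac1D\,\E\log\det(G+\eta)\longrightarrow\int\log(t+\eta)\dd\beta_g(t)\,.
\]
\end{lem}

\begin{proof}
Expand $\tr G^m$ and group the index tuples by their pattern of coincidences, which is a partition $P$ of $\zz/m\zz$. Number the blocks $1,\dots,l$ and let $P(i)$ be the block of $i$. The contribution of $P$ to $D^{-1}\E\tr G^m$ is
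\[
\frac{D(D-1)\cdots(D-l+1)}{D^l}\int_A\Big(\int_{A^{l-1}}\prod_i\KK(z_{P(i)},z_{P(i+1)})\dd z_2\cdots\mathrm dz_l\Big)\dd\mu(z_1)\,,
\]
where $\mathrm dz$ is Lebesgue measure.

By \eqref{eq:poincare}, the integral of $|\KK(z,w)|$ over the $w\in A$ with $\dist(z,w)\ge R$ is at most $\int_{|w|\ge R}\mathrm e^{-\pi|w|^2/2}\dd w$. Also $|\KK|\le b$. Consider the region where the endpoints of a given arc are at distance at least $R$. Integrating along a spanning tree that contains this arc shows that the contribution of the region tends to $0$ as $R\to\infty$, uniformly along the sequence. Outside these regions all points have lifts within distance $mR$ of $z_1$. There $\KK-\KK_0\to0$ uniformly, because non-zero periods have length at least $\sqrt{n/y}$.

The product $\prod_i\KK_0(z_{P(i)},z_{P(i+1)})$ equals $\exp(-\pi\sum_{a,a'}Q_{aa'}\,z_a\cdot\overline z_{a'})$, where $Q$ is the Laplacian matrix of the directed graph of $P$. In-degrees equal out-degrees, so this product is translation-invariant, and we may put $z_1=0$. Let $Q'$ be $Q$ without its first row and column. Its hermitian part is positive definite, as the graph is connected. The Gaussian integral is therefore $(\det Q')^{-g}$, and $\det Q'=\tau(P)$ by the matrix-tree theorem.

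So the moments of the mean spectral measure of $G$ converge to \eqref{eq:moments}. The $m$-th limit is at most $m^m$, so Carleman's condition holds. The method of moments gives the existence and uniqueness of $\beta_g$, and convergence against every continuous function of polynomial growth.
\end{proof}

\section{Sections vanishing at random points}\label{sec:random}

In this section and the next we use on $V$ the rescaled norm $|z|^2=nH(z,z)/y$. For a function $f$ on $A$, let $\M_rf(x)$ be the mean of its lift over the ball of radius $r$ about $x$ in $V$. The operator $\M_r$ is convolution with a probability density $\alpha_r$ on $(A,\mu)$. Put $w(r)=D^{-1}\sup\alpha_r$.

\subsection{The period lattice}

\begin{lem}\label{lem:lattice}
There is a constant $C_1\ge1$, depending only on $g$ and $d$, such that the following hold.
\begin{itemize}
\item[(a)] Let $f\ge0$ be integrable on $A$. Then $\M_rf\ge\frac12\int f\dd\mu$ for $r\ge C_1\sqrt n$. If $f$ is invariant under $A[n]$, the same holds for $r\ge C_1/\sqrt n$.
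\item[(b)] For $0<r\le C_1\sqrt n$ we have
\[
w(r)\le Cr^{-2g}\max\{y^{-1/2},\,r/\sqrt n\}\,.
\]
In particular $w(r)\le Cr^{-2g}$ in this range.
\end{itemize}
\end{lem}

\begin{proof}
The dual of $\varLambda$ under $\operatorname{Im}H$ is contained in $d^{-1}\varLambda$. It is isometric to the euclidean dual of $\varLambda$ for $H$. By transference, all successive minima of $\varLambda$ for $H$ are at most $C\sqrt y$. The first is at most $C$, by Minkowski's theorem. In the rescaled norm, the successive minima thus satisfy
\[
\lambda_1\le C\sqrt{n/y}\,,\qquad\lambda_1\le\dots\le\lambda_{2g}\le C\sqrt n\,.
\]
So $\varLambda$ and $n^{-1}\varLambda$ have fundamental domains of diameter at most $C\sqrt n$ and $C/\sqrt n$. For $C_1$ large, complete translates of the relevant domain fill at least half of the ball in (a). This proves (a).

A ball of radius $r$ contains at most $C\prod_i\max\{1,r/\lambda_i\}$ periods, and the covolume is at most $\prod_i\lambda_i$. Hence $\sup\alpha_r\le C\prod_i\max\{1,\lambda_i/r\}$. Each factor is at most $C\sqrt n/r$, and the first is at most $C(\sqrt n/r)\max\{y^{-1/2},r/\sqrt n\}$. This proves (b).
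\end{proof}

We assume from now on that $n\ge C_1^2$.

\subsection{Partial Bergman functions}
For a tuple $S$ of points of $A$ put
\[
B_S(x)=\frac1D\sum_i\|t_i(x)\|^2\,,\qquad U_S(x)=\frac1y\log\frac{b}{B_S(x)}\,,
\]
where $(t_i)$ is an orthonormal basis of the space of sections of $L^{\otimes n}$ that vanish on $S$. Then $U_S\ge0$, and $\pi|z|^2-U_S(z)$ is plurisubharmonic on $V$. Gram--Schmidt orthogonalization of the evaluation functionals gives
\begin{equation}\label{eq:GS}
\det G(x_1,\dots,x_j)=\prod_{i=1}^jB_{(x_1,\dots,x_{i-1})}(x_i)\,.
\end{equation}

Let $0\le j<D$. Let $S$ consist of $j$ independent uniform points, and let $x$ be one more independent uniform point. We write
\[
\epsilon=1-j/D\,,\qquad B=B_S\,,\qquad U=U_S\,,
\]
and we let $u_j$ denote the random variable $U(x)$. Almost surely the points of $S$ impose independent conditions, so that $\int B\dd\mu=\epsilon$. By \eqref{eq:GS},
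\begin{equation}\label{eq:Jsum}
J(A,L^{\otimes n})=-\log b+\frac yD\sum_{j=0}^{D-1}\E\,u_j\,.
\end{equation}
We need a bound for $\E\,u_j$ that is integrable as a function of $\epsilon$. The first step shows that the mass of $B$ is well spread over $A$.

\begin{lem}\label{lem:variance}
Write $S=(S_0,S_1)$, where $S_1$ consists of the last $m\ge0$ points, and put $\overline B=\E[B\mid S_0]$.
\begin{itemize}
\item[(a)] We have $\E\,|\M_r(B-\overline B)(x)|^2\le(m/D)\,w(r)$.
\item[(b)] For $r\ge C_1/\sqrt n$, the probability that $\M_r\overline B(x)<\epsilon/4$ is at most $16\epsilon^{-2}w(r)$, and it is zero if $r\ge C_1\sqrt n$. In either case it is at most $C\epsilon^{-2}r^{-2g}$.
\end{itemize}
\end{lem}

\begin{proof}
We use the Efron--Stein inequality \cite[Theorem~3.1]{blm}: if $Z$ is a function of independent variables and $Z_i$ does not depend on the $i$-th one, then $\operatorname{Var}Z\le\sum_i\E(Z-Z_i)^2$.

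Deleting the $i$-th point of $S_1$ enlarges the space of sections by at most one dimension. So it increases $B$ by a function $f_i\ge0$ with $\int f_i\dd\mu\le1/D$. Then $\M_rf_i\le w(r)$, and hence $\int(\M_rf_i)^2\dd\mu\le w(r)/D$. Apply the inequality to $Z=\M_rB(x)$ with $S_0$ and $x$ fixed, and integrate. This proves (a).

Translations by $A[n]$ lift to isometries of $L^{\otimes n}$, so the function $\E B$ is invariant under $A[n]$. Its integral is $\epsilon$, so $\M_r(\E B)\ge\epsilon/2$ by Lemma~\ref{lem:lattice}(a). By Jensen's inequality and (a) with $m=j$, the mean square of $\M_r(\overline B-\E B)(x)$ is at most $w(r)$. Chebyshev's inequality gives the first claim of (b). The other two follow from Lemma~\ref{lem:lattice}.
\end{proof}

The second step passes from $B$ to $U$. Put
\[
T_r=36\pi r^2+\frac1y\log\frac{4b}{\epsilon}\,.
\]
By \eqref{eq:b} we have $T_r\le C(r^2+1+\log(1/\epsilon))$.

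\begin{lem}\label{lem:tail}
\begin{itemize}
\item[(a)] If $|z_0-z_1|\le2r$ and $T\ge36\pi r^2+U(z_0)$, then $\M_r(\mathrm e^{U/T})(z_1)\le C$. In particular $\M_rU(z_1)\le CT$.
\item[(b)] For all $r,t>0$ we have
\[
\Prob(u_j>t)\le\Prob\big(\M_rB(x)<\epsilon/4\big)+C\mathrm e^{-t/T_r}\,.
\]
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Theorem~4.4.5]{hormander}, if $\psi<1$ is plurisubharmonic on a ball in $\cc^g$ and vanishes at the center, then the mean of $\mathrm e^{-\psi}$ over the concentric ball of half the radius is at most $C$. Apply this to
\[
\psi(z)=\big(\pi|z-z_0|^2+U(z_0)-U(z)\big)/T
\]
on the ball of radius $6r$ about $z_0$. There $U/T\le1-\psi$, and the ball of radius $3r$ about $z_0$ contains the ball of radius $r$ about $z_1$. This proves (a).

Let $\mathcal G=\{z:\M_rB(z)\ge\epsilon/4\}$. If the ball of radius $r$ about $z_1$ meets $\mathcal G$, then $B(z_0)\ge\epsilon/4$ for some $z_0$ with $|z_0-z_1|\le2r$. So (a) gives $\M_r(1_{\mathcal G}\,\mathrm e^{U/T_r})\le C$ everywhere. Integrating over $A$ gives $\int_{\mathcal G}\mathrm e^{U/T_r}\dd\mu\le C$, and (b) follows from Markov's inequality.
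\end{proof}

\begin{prop}\label{prop:Lp}
We have $(\E\,u_j^{3/2})^{2/3}\le C\epsilon^{-2/g}$.
\end{prop}

\begin{proof}
For $t\ge1$ take $r^2=t^{4/5}\epsilon^{-2/g}$. Then $r\ge1$ and $T_r\le Cr^2$. Lemma~\ref{lem:variance}(b) with $m=0$ and Lemma~\ref{lem:tail}(b) give
\[
\Prob\big(u_j>t\,\epsilon^{-2/g}\big)\le Ct^{-4g/5}+C\exp(-ct^{1/5})\le Ct^{-8/5}\,.
\]
As $8/5>3/2$, the claim follows.
\end{proof}

\section{Abelian surfaces}\label{sec:surfaces}

For $g=2$, Proposition~\ref{prop:Lp} gives the bound $C/\epsilon$, which just fails to be integrable. In this section we gain a power of $\epsilon$.

\begin{prop}\label{prop:gain}
For every $g\ge2$ we have $\E\,u_j\le C\epsilon^{-0.99}$.
\end{prop}

On a ball of radius $r$, plurisubharmonicity allows $U$ to oscillate by about $r^2$. The next lemma shows that, after averaging over part of $S$, the oscillation grows only linearly in $r$.

\begin{lem}\label{lem:flat}
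Let $m\ge1$. Let $f\ge0$ be a symmetric integrable function on $A^m$ such that $\pi\sum_i|z_i|^2-f$ is plurisubharmonic on $V^m$. Put
\[
a=\frac1m\int f\dd\mu^m\,,\qquad f_1(z)=\int f(z_1,\dots,z_{m-1},z)\dd\mu^{m-1}\,.
\]
Then $\|f_1-\M_rf_1\|_{L^1(\mu)}\le C(a+r\sqrt a)$ for all $r>0$, with $C$ independent of $m$.
\end{lem}

\begin{proof}
Convolving with the same mollifier in each variable, we may assume that $f$ is smooth. Let $\chi$ be a smooth real function on $A$ with $|\chi|\le1$, and put $q=\chi-\M_r\chi$. Since $\int(f_1-\M_rf_1)\chi\dd\mu=\int f_1q\dd\mu$, it suffices to bound the last integral.

Let $\varGamma$ be the Newtonian fundamental solution of $\sum_\alpha\partial_\alpha\overline\partial_\alpha$ on $V\cong\cc^g$. By Newton's theorem, $\varGamma-\M_r\varGamma$ is supported in the ball of radius $r$. By scaling, its gradient has $L^1$-norm $Cr$. Put $\varphi=(\varGamma-\M_r\varGamma)*\chi$ and $\zeta_\alpha=\overline\partial_\alpha\varphi$. Then $\zeta$ is a smooth vector field on $A$ with
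\[
\sum_\alpha\partial_\alpha\zeta_\alpha=\sum_\alpha\overline\partial_\alpha\overline\zeta_\alpha=q\,,\qquad|\zeta|\le Cr\,.
\]

For $|t|\le1/4$ put $\rho=1+tq\ge1/2$ and
\[
F(t)=\int f\,\prod_i\rho(z_i)\dd\mu^m\ \ge\ 0\,.
\]
Then $F(0)=ma$ and $F'(0)=m\int f_1q\dd\mu$. Two integrations by parts give
\[
F''(t)=\sum_{i\ne i'}\int\sum_{\alpha,\alpha'}\frac{\partial^2f}{\partial z_{i,\alpha}\,\partial\overline z_{i',\alpha'}}\,\zeta_\alpha(z_i)\,\overline{\zeta_{\alpha'}(z_{i'})}\prod_{l\ne i,i'}\rho(z_l)\dd\mu^m\,.
\]
Let $\mathcal T\ge0$ be the Levi form of $\pi\sum|z_i|^2-f$, with diagonal blocks $\mathcal T_i\ge0$. Evaluate $\mathcal T$ on the vector $(\zeta(z_i)/\rho(z_i))_i$ and integrate against $\prod_i\rho(z_i)$. The off-diagonal blocks contribute $-F''(t)$. Hence
\[
F''(t)\le\sum_i\int\frac{|\zeta(z_i)|^2}{\rho(z_i)}\,\tr\mathcal T_i\,\prod_{l\ne i}\rho(z_l)\dd\mu^m\le Cmr^2\,.
\]
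The last step uses $\int\rho\dd\mu=1$, and that $\int\tr\mathcal T_i\dd\mu(z_i)=\pi g$ for all values of the other variables.

As $F(\pm t)\ge0$, Taylor's formula gives $|\int f_1q\dd\mu|\le a/t+Cr^2t$ for $0<t\le1/4$. We may assume $a>0$, and we take $t=\min\{1/4,\sqrt a/r\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
By Proposition~\ref{prop:Lp} we may assume that $g=2$ and $\epsilon\le1/4$. Put
\[
r=\epsilon^{-0.49}\,,\qquad R=\epsilon^{-0.51}\,,\qquad m=\lceil\epsilon^{1/2}D\rceil\,.
\]
If $r\ge C_1\sqrt n$, then Lemmas~\ref{lem:variance}(b) and~\ref{lem:tail}(b) give $\E\,u_j\le CT_r\le Cr^2$, and we are done. So we may assume that $w(r)\le Cr^{-4}$.

We have $m-1\le D/2\le j$. Write $S=(S_0,S_1)$, where $S_1$ has $m-1$ points, and put $\overline B=\E[B\mid S_0]$ and $\overline U=\E[U\mid S_0]$.

\emph{Step 1: $\overline U$ is nearly flat.} Fix $S_0$ and put
\[
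f(z_1,\dots,z_m)=\sum_{i=1}^mU_{(S_0,z_1,\dots,z_{i-1})}(z_i)=\frac1y\log\frac{b^m\det G(S_0)}{\det G(S_0,z_1,\dots,z_m)}\,.
\]
The first expression shows that $f\ge0$ and that $f_1-\overline U$ is constant. The second shows that $f$ is symmetric. By the Cauchy--Binet formula, $\mathrm e^{\pi y\sum|z_i|^2}\det G(S_0,z_1,\dots,z_m)$ is a sum of squared moduli of holomorphic functions. So Lemma~\ref{lem:flat} applies for almost all $S_0$. Proposition~\ref{prop:Lp} gives
\[
\E\,a=\frac1m\sum_{i=j-m+1}^{j}\E\,u_i\le\frac Cm\sum_{i=0}^j\frac D{D-i}\le C\epsilon^{-1/2}\Big(1+\log\frac1\epsilon\Big)\le C\epsilon^{-0.52}\,.
\]
Applying the lemma with the radii $r$ and $2R$, we get
\begin{equation}\label{eq:flat}
\E\,|\M_{2R}\overline U(x)-\M_r\overline U(x)|\le C\big(\E\,a+R\sqrt{\E\,a}\,\big)\le C\epsilon^{-0.77}\,.
\end{equation}

\emph{Step 2: a small ball that carries mass.} Cover the ball of radius $R$ about $0$ by balls of radius $r$ with centers $e_1,\dots,e_N$, where $|e_i|\le R$ and $N\le C(R/r)^4=C\epsilon^{-0.08}$. Let $x^*$ be the first of the points $x+e_i$ at which $\M_r\overline B$ is largest. Let $\varOmega_1$ be the event $\M_R\overline B(x)<\epsilon/4$. Both $x^*$ and $\varOmega_1$ depend only on $(S_0,x)$. Since
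\[
\M_R\overline B(x)\le(r/R)^4\sum_i\M_r\overline B(x+e_i)\,,
\]
there is a constant $c_0>0$ such that $\M_r\overline B(x^*)\ge2c_0\epsilon$ outside $\varOmega_1$.

Let $\varOmega_2$ be the event that $|\M_r(B-\overline B)(x+e_i)|>c_0\epsilon$ for some $i$. Each $x+e_i$ is uniform and independent of $S$. So Lemma~\ref{lem:variance} gives
\[
\Prob(\varOmega_1)\le C\epsilon^{-2}R^{-4}=C\epsilon^{0.04}\,,\qquad
\Prob(\varOmega_2)\le CN\epsilon^{-2}\epsilon^{1/2}r^{-4}\le C\epsilon^{0.38}\,.
\]
Outside $\varOmega_1\cup\varOmega_2$ we have $\M_rB(x^*)\ge c_0\epsilon$, so $B\ge c_0\epsilon$ at some point within distance $r$ of $x^*$. Lemma~\ref{lem:tail}(a) then gives
\begin{equation}\label{eq:good}
\M_rU(x^*)\le Cr^2\qquad\text{outside }\varOmega_1\cup\varOmega_2\,.
\end{equation}

\emph{Step 3: conclusion.} As $\overline U\ge0$, we have $\M_R\overline U(x)\le16\,\M_{2R}\overline U(x^*)$. Also $\E\,u_j=\E\,\M_R\overline U(x)$. Therefore
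\begin{align*}
\E\,u_j\le{}&\E\big[\M_R\overline U(x);\varOmega_1\big]+16N\,\E\,|\M_{2R}\overline U(x)-\M_r\overline U(x)|\\
&+16\,\E\big[\M_r\overline U(x^*);\varOmega_1^c\big]\,.
\end{align*}
Averaging does not increase $L^{3/2}$-norms. So by H\"older's inequality and Proposition~\ref{prop:Lp}, the first term is at most $C\epsilon^{-1}\Prob(\varOmega_1)^{1/3}\le C\epsilon^{-0.99}$. By \eqref{eq:flat}, the second term is at most $C\epsilon^{-0.85}$.

In the third term we may replace $\overline U$ by $U$, because $x^*$ and $\varOmega_1$ do not depend on $S_1$. By \eqref{eq:good} and H\"older's inequality, this term is at most
\[
Cr^2+16\sum_i\E\big[\M_rU(x+e_i);\varOmega_2\big]\le C\epsilon^{-0.98}+CN\epsilon^{-1}\Prob(\varOmega_2)^{1/3}\le C\epsilon^{-0.98}\,.
\]
The proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

\subsection{The archimedean terms}

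\begin{proof}[Proof of Theorem~\ref{thm:arch}]
Let $0<\theta\le1$. Proposition~\ref{prop:gain} gives
\begin{equation}\label{eq:last}
\frac1D\sum_{(1-\theta)D\le j<D}\E\,u_j\le C\theta^{0.01}\,.
\end{equation}
In particular $|J|\le Cy$, by \eqref{eq:Jsum} and \eqref{eq:b}. Take any sequence of triples $(A,L,n)$ with $n\to\infty$. After passing to a subsequence, either $y$ is bounded or $y\to\infty$. It suffices to show that $J\to c_g$ in the first case and that $J/y\to0$ in the second. The first case, for a fixed $(A,L)$, also shows that $c_g$ is finite.

\emph{Suppose that $y$ is bounded.} Fix $\theta<1$ and $0<\eta<1$. Put $j=\lceil(1-\theta)D\rceil$ and $G_j=G(x_1,\dots,x_j)$. The inequalities of Fischer and Hadamard, applied to $G+\eta$ and to $1+\eta G_j^{-1}$, give
\[
\log\det(G+\eta)\le\log\det G_j+\sum_{i\le j}\log\big(1+\eta\,(G_j^{-1})_{ii}\big)+(D-j)\log(b+\eta)\,.
\]
By Cramer's rule and \eqref{eq:GS}, each $(G_j^{-1})_{ii}$ has the law of $b^{-1}\exp(yu_{j-1})$. By \eqref{eq:GS} again,
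\[
\E\log\det G_j-\E\log\det G=\sum_{i=j}^{D-1}(y\,\E\,u_i-\log b)\,.
\]
Using $b\ge1$ and \eqref{eq:last}, we obtain
\[
0\le\frac1D\,\E\log\det(G+\eta)+J\le\E\log\big(1+\eta\,\mathrm e^{yu_{j-1}}\big)+\eta+Cy\,\theta^{0.01}\,.
\]
For fixed $\theta$, the variables $yu_{j-1}$ are bounded in $L^{3/2}$ by Proposition~\ref{prop:Lp}. So they are uniformly integrable, and the expectation on the right tends to $0$ as $\eta\to0$, uniformly along the sequence. Now let $n\to\infty$ using Lemma~\ref{lem:moments}, then let $\eta\to0$ using monotone convergence, and finally let $\theta\to0$. This gives $J\to c_g$.

\emph{Suppose that $y\to\infty$.} Fix $\theta,r,t>0$. Then $w(r)\to0$ by Lemma~\ref{lem:lattice}(b). By \eqref{eq:b} we have $y^{-1}\log b\to0$, so $T_r\to36\pi r^2$ uniformly for $\epsilon\ge\theta$. Lemmas~\ref{lem:variance}(b) and~\ref{lem:tail}(b) give
\[
\limsup\ \max_{j\le(1-\theta)D}\Prob(u_j>t)\le C\exp\Big(-\frac t{36\pi r^2}\Big)\,.
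\]
As $r$ is arbitrary, $u_j\to0$ in probability, uniformly for $j\le(1-\theta)D$. By Proposition~\ref{prop:Lp}, also $\E\,u_j\to0$ uniformly in this range. Now \eqref{eq:Jsum} and \eqref{eq:last} give $\limsup|J|/y\le C\theta^{0.01}$, and we let $\theta\to0$.
\end{proof}

\subsection{Summation over the places}
Let $(A,L)$ be defined over a number field $k$ as in the introduction, and put $h^+=\max\{1,\h_F(A)\}$. Apply Theorem~\ref{thm:A} to $L^{\otimes n}$ and insert \eqref{eq:IJ}. With $D=dn^g$ we get
\begin{multline}\label{eq:final}
\h_F(A)-\Big(2g\,\h'(\varTheta_{L^{\otimes n}})-\frac12\log D-\kappa_0\,g+c_g\Big)\\
=\frac1{[k:\qq]}\sum_{v\mid\infty}\big(J(A_v,L_v^{\otimes n})-c_g\big)+\frac2{[k:\qq]}\sum_{v\nmid\infty}\ell_v\,I(A_v,L_v^{\otimes n})\,.
\end{multline}

The height $\h'(\varTheta_L)$ and all local terms are non-negative. So Theorem~\ref{thm:A} for $L$ itself gives
\[
\frac2{[k:\qq]}\sum_{v\nmid\infty}\ell_v\,I(A_v,L_v)\le Ch^+\,.
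\]
By Theorem~\ref{thm:B}(c), the finite places therefore contribute at most $C(\log n/n)\,h^+$ to \eqref{eq:final}.

Masser's matrix lemma, in the form of \cite[Th\'eor\`eme~1.1]{gr}, gives
\[
\frac1{[k:\qq]}\sum_{v\mid\infty}y(A_v,L_v)\le Ch^+\,.
\]
So the embeddings contribute at most $C\delta_nh^+$ in absolute value, where $\delta_n$ is the supremum in Theorem~\ref{thm:arch}. The sequence $\delta_n$ depends only on $g$ and $d$, and it tends to $0$. This proves Theorem~\ref{thm:C}. \qed

\end{document}
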